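\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}

\title{Flexibility of Laplace--Beltrami eigenfunctions via the Morse lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Agrachev, Da Ponte, Lerario and
Testa: small deformations of a Morse eigenfunction of the Laplace--Beltrami
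operator are eigenfunctions of nearby metrics. It follows that generic
scale-invariant properties of smooth functions are generic for eigenfunctions.
The metric is built directly from the Morse lemma and a linear divergence
equation, with no use of the Nash--Moser theorem. The construction also removes
a hypothesis that was required in dimension two.
\end{abstract}

\maketitle

An eigenfunction of a fixed Riemannian metric is a rigid object, but it gains a
great deal of freedom once the metric can move. Uhlenbeck \cite{Uhlenbeck} used
this freedom to show that, generically, eigenvalues are simple and nonconstant
eigenfunctions are Morse. Agrachev, Da Ponte, Lerario and Testa \cite{ADLT}
recently proved that a generic eigenfunction can in fact be deformed
arbitrarily, provided the deformation is small. The purpose of this note is to
give a short proof of their theorem.

Throughout, $M$ is a closed connected smooth manifold of dimension $n\geq2$, not
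necessarily orientable, and $\cG_+$ is the space of its smooth metrics. Let $Q'$
be the set of triples $(g,\lambda,u)\in\cG_+\times\R_{>0}\times C^\infty(M)$ such
that $\ker(\Delta_g+\lambda)$ is one-dimensional and spanned by $u$, and put
\[
Q^*=\{(g,\lambda,u)\in Q' : u\text{ is Morse}\}.
\]
The space $Q$ considered in \cite{ADLT} equals $Q^*$ if $n\geq3$. If $n=2$, it is
the open subset of $Q^*$ on which $u$ and $du$ have no common zero.

\begin{maintheorem}\label{thm:A}
The map $\pi\colon Q^*\to C^\infty(M)$, $\pi(g,\lambda,u)=u$, is open. In
particular, so is its restriction to $Q$.
\end{maintheorem}

The assertion about $Q$ is \cite[Theorem A]{ADLT}. We prove a little more: $\pi$
has a continuous local section through each point, and the eigenvalue is
constant along this section.

To state the consequence for generic properties, let $\lambda_k(g)$ be the $k$-th
positive eigenvalue of $-\Delta_g$, counted with multiplicity. When it is simple,
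its eigenspace is a point $[u_k(g)]$ of the projective space
$\mathbb PC^\infty(M)$. For $D\subset\mathbb PC^\infty(M)$ we write
\[
\cG_+(k,D)=\{g\in\cG_+ : \lambda_k(g)\text{ is simple and }[u_k(g)]\in D\}.
\]
We call a set residual if it contains a countable intersection of open dense
sets. The next statement is \cite[Theorem B]{ADLT}.

\begin{maintheorem}\label{thm:B}
For every $k\geq1$, each of the properties ``open'', ``dense'' and ``residual''
passes from $D\subset\mathbb PC^\infty(M)$ to $\cG_+(k,D)\subset\cG_+$. If $D$ is
residual, then $\bigcap_{k\geq1}\cG_+(k,D)$ is residual as well.
\end{maintheorem}

The proof in \cite{ADLT} linearizes the equation in the metric. Most of the work
takes place at the critical points of $u$, where the linearized equation
degenerates. There it is solved first on jets, and then along the
characteristics of an attracting vector field, with tame estimates of all
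orders. The Nash--Moser theorem is then applied twice: to make the eigenpair
space a manifold, and to prove that $\pi$ is open.

Our starting point is that near the critical points the metric only needs to be
changed by a diffeomorphism. Let $u_0$ be a Morse eigenfunction of $g_0$, let $p$
be one of its critical points, and let $w$ be a local solution of
$(\Delta_{g_0}+\lambda)w=0$ with $w(p)\neq0$. The local solutions $u_0+sw$ realize
all critical values close to $u_0(p)$. By the Morse lemma, the critical value is
the only local invariant of a function close to $u_0$. Hence \emph{every}
function close to $u_0$ already solves the equation near $p$, after a change of
coordinates. Away from the critical points, the gradient of the function and the
volume density can be prescribed independently. In these unknowns the eigenvalue
equation is linear.

The second half of this argument is not new in spirit. Recovering a metric from
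a gradient and a volume density, while keeping it fixed near the critical
points, is the method of Calabi's work on intrinsically harmonic $1$-forms
\cite{Calabi}; see Volkov \cite{Volkov} for an account and an extension. Krauz
\cite{Krauz} used it to construct eigenfunctions on surfaces, and the treatment
of regular points in \cite{ADLT} is an infinitesimal form of it. A related
openness theorem for harmonic $2$-forms is due to Honda \cite{Honda}. Our
contribution is the reduction at the critical points, which allows this method to
give the whole theorem. No result of \cite{ADLT} is used. In particular, we bypass
their surjectivity theorem for the linearized operator, and we do not reprove it.
As in \cite{ADLT}, Uhlenbeck's theorem enters in passing from
Theorem~\ref{thm:A} to Theorem~\ref{thm:B}.

Section~\ref{sec:prelim} fixes conventions and records two standard facts about
the Laplacian. Section~\ref{sec:construction} constructs the metric, first at
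critical points and then at regular points. Section~\ref{sec:generic} deduces
Theorems~\ref{thm:A} and~\ref{thm:B}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Topologies and continuous families}
Spaces of smooth functions, tensors and maps carry the $C^\infty$ topology, and
$\mathbb PC^\infty(M)$ carries the quotient topology from
$C^\infty(M)\setminus\{0\}$. For finite $\ell$, we denote by $\cG_+^\ell$ the space
of $C^\ell$ metrics with the $C^\ell$ topology, and we set $\cG_+^\infty=\cG_+$.
Smooth metrics are dense in $\cG_+^\ell$.

We use freely that diffeomorphisms form an open subset of $C^\infty(M,M)$, and
that being Morse is a $C^2$-open condition \cite{Hirsch}. Differentiation,
integration, smooth pointwise operations, composition, pullback and inversion of
diffeomorphisms are all continuous in the $C^\infty$ topology. The phrase ``for
$u$ near $u_0$'' refers to a neighborhood of $u_0$, which will be shrunk finitely
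many times.

\subsection{Two facts about the Laplace--Beltrami operator}
Our convention is $\Delta_g=\dive_g\nabla_g$, and $\lambda_0(g)=0$. If two metrics
have volume densities related by $\vol_g=\rho\vol_{g_0}$, then
\begin{equation}\label{eq:laplacian}
\Delta_gv=\rho^{-1}\dive_{g_0}(\rho\,\nabla_gv).
\end{equation}

\begin{lemma}[Positive local solutions]\label{lem:positive}
Let $g\in\cG_+$, $\lambda>0$ and $p\in M$. On some neighborhood of $p$ there is a
smooth function $w\geq1$ with $(\Delta_g+\lambda)w=0$.
\end{lemma}

\begin{proof}
On a small ball $B$ around $p$, the form $\int_B(|\nabla f|^2-\lambda f^2)$ is
coercive on $H^1_0(B)$, by the Poincar\'e inequality. Hence
$-(\Delta_g+\lambda)f=\lambda$ has a solution $f\in H_0^1(B)$, which is smooth in
$B$. Testing the equation with $\min(f,0)$ shows that $f\geq0$. Take $w=1+f$.
\end{proof}

\begin{lemma}[Continuity of eigenpairs]\label{lem:continuity}
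Let $2\leq\ell\leq\infty$ and $k\geq1$. The function $\lambda_k$ is continuous on
$\cG_+^\ell$, and the set where it is simple is open. If $g_j\to g$ in this set,
then the $k$-th eigenfunctions, normalized in $L^2$ and with suitable signs,
converge in $C^\ell$.
\end{lemma}

\begin{proof}
Continuity of the eigenvalues follows from the min--max principle, and
$\lambda_k$ is simple exactly when $\lambda_{k-1}<\lambda_k<\lambda_{k+1}$. For the
last claim we may take $\ell$ finite. The coefficients of $\Delta_{g_j}$ are
bounded in $C^{\ell-1}$, so by elliptic estimates \cite[Chapters 6 and 8]{GT} the
normalized eigenfunctions are bounded in $C^{\ell,1/2}$. They are therefore
precompact in $C^\ell$. Every limit point is a normalized element of
$\ker(\Delta_g+\lambda_k(g))$, and such an element is unique up to sign.
\end{proof}

\section{Construction of the metric}\label{sec:construction}

This section is devoted to the following theorem, in which the eigenvalue need
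not be simple.

\begin{theorem}\label{thm:section}
Let $g_0\in\cG_+$ and $\lambda>0$, and let $u_0$ be a Morse function with
$(\Delta_{g_0}+\lambda)u_0=0$. There are a neighborhood $\mathcal V$ of $u_0$ in
$C^\infty(M)$ and a continuous map $G\colon\mathcal V\to\cG_+$ such that
$G(u_0)=g_0$ and
\[
(\Delta_{G(u)}+\lambda)u=0\qquad\text{for every }u\in\mathcal V.
\]
\end{theorem}

In this section $\Delta$, $\nabla$, $\dive$, $\vol$, integrals over $M$ and norms
of covectors refer to $g_0$. Let $p_1,\dots,p_m$ be the critical points of $u_0$.
By the Morse lemma and a dilation, there are arbitrarily small disjoint
coordinate balls $\{|x|<5\}$, centered at the $p_i$, in which
\[
u_0=u_0(p_i)+q_i,\qquad q_i(x)=x^TJ_ix,
\]
with $J_i$ a constant invertible symmetric matrix. For $t\leq5$, let $B^i_t$ be
the ball $\{|x|<t\}$ in the $i$-th chart, and let $B_t=\bigcup_iB^i_t$. We take the
charts so small that Lemma~\ref{lem:positive} provides a solution on each
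$B_5^i$. Multiplying it by a cutoff gives $w_i\in C^\infty(M)$, supported in
$B^i_5$, with
\begin{equation}\label{eq:w}
w_i(p_i)\neq0,\qquad(\Delta+\lambda)w_i=0\quad\text{on }B_2.
\end{equation}

\subsection{The equation at critical points}

\begin{proposition}[Solution by a diffeomorphism]\label{prop:crit}
For $u$ near $u_0$ there is a diffeomorphism $\phi_u$ of $M$, continuous in $u$,
such that $\phi_{u_0}=\id$ and
\[
(\Delta+\lambda)(u\circ\phi_u)=0\quad\text{on }B_2.
\]
\end{proposition}

By the implicit function theorem, each $u$ near $u_0$ has a unique critical point
$a_i(u)$ close to $p_i$, and it depends continuously on $u$. Let
$c_i(u)=u(a_i(u))$ be the corresponding critical value. We need the classical
Morse lemma with parameters. We include its proof by a square root, as in
\cite{Palais}, to make the continuity visible.

\begin{lemma}[Morse lemma with parameters]\label{lem:morse}
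For $u$ near $u_0$ there is a diffeomorphism $\psi_u$ of $M$, continuous in $u$,
such that $\psi_{u_0}=\id$ and
\[
u=c_i(u)+q_i\circ\psi_u\quad\text{on }B_3^i,\qquad i=1,\dots,m.
\]
\end{lemma}

\begin{proof}
We work in the closure of $B^i_4$ and drop the index $i$. With $a=a(u)$, Taylor's
formula reads
\[
u(x)=c(u)+(x-a)^TS(x)(x-a),\qquad
S(x)=\int_0^1(1-t)\,D^2u\bigl(a+t(x-a)\bigr)\,dt.
\]
For $u=u_0$ we have $a=0$ and $S\equiv J$. So for $u$ near $u_0$ the binomial
series defines a smooth matrix function $R=(J^{-1}S)^{1/2}$. The identity
$A^TJ=JA$ holds for $A=J^{-1}S$, hence for power series in this matrix, hence for
$A=R$. Thus $R^TJR=JR^2=S$, and therefore
\[
u=c(u)+q\circ\kappa,\qquad\text{where }\kappa(x)=R(x)(x-a).
\]
The map $\kappa$ is continuous in $u$ and is the identity when $u=u_0$. Fix a
cutoff $\chi$ supported in $B_4$ and equal to $1$ on $B_3$. Set
$\psi_u(x)=x+\chi(x)(\kappa(x)-x)$ on each $B_4^i$, and $\psi_u=\id$ elsewhere. For
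$u$ near $u_0$ this is a smooth map $M\to M$ close to the identity, hence a
diffeomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
For small $s\in\R^m$ let $U_s=u_0+\sum_is_iw_i$. By \eqref{eq:w}, this function
satisfies $(\Delta+\lambda)U_s=0$ on $B_2$. Its critical value $c_i(U_s)$ is a
smooth function of $s_i$ alone. Since $du_0(p_i)=0$, the chain rule gives
\[
\frac{d}{ds_i}\Big|_{s=0}c_i(U_s)=w_i(p_i)\neq0.
\]
So $s_i\mapsto c_i(U_s)$ is invertible near $0$. Hence for $u$ near $u_0$ there is
$s(u)$, continuous in $u$ and with $s(u_0)=0$, such that $U=U_{s(u)}$ satisfies
$c_i(U)=c_i(u)$ for all $i$. Define
\[
\phi_u=\psi_u^{-1}\circ\psi_U.
\]
This diffeomorphism is continuous in $u$ and is the identity at $u_0$, so it maps
$B^i_2$ into $B^i_3$ for $u$ near $u_0$. On $B_2^i$, Lemma~\ref{lem:morse} applied
to $u$ and to $U$ gives
\[
u\circ\phi_u=c_i(u)+q_i\circ\psi_u\circ\phi_u=c_i(U)+q_i\circ\psi_U=U.\qedhere
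\]
\end{proof}

\subsection{The equation at regular points}
It remains to treat functions in the space
\[
E=\{v\in C^\infty(M):(\Delta+\lambda)v=0\text{ on }B_2\}.
\]

\begin{proposition}[Correction of the metric]\label{prop:reg}
For $v\in E$ near $u_0$ there is $g_v\in\cG_+$, continuous in $v$, such that
$g_{u_0}=g_0$ and $(\Delta_{g_v}+\lambda)v=0$ on $M$.
\end{proposition}

In view of \eqref{eq:laplacian}, we look first for the volume density and for the
gradient of $v$, and only then for the metric. The two lemmas below follow
Calabi's method \cite{Calabi,Volkov}. For surfaces, the second one also appears in
\cite{Krauz}.

\begin{lemma}[Divergence equation]\label{lem:div}
Let $r\in C^\infty(M)$ vanish on $B_2$ and satisfy $\int_Mr=0$. There is a smooth
vector field $X_r$, linear and continuous in $r$, with $\dive X_r=r$ on $M$ and
$X_r=0$ on $B_1$.
\end{lemma}

\begin{proof}
Since $M$ is closed and connected, $\Delta$ is a topological isomorphism of the
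space of smooth functions with mean zero. Let $Z=\nabla\Delta^{-1}r$, so that
$\dive Z=r$. Orient each $B^i_2$ by its chart. There the $(n-1)$-form
$\alpha=\iota_Z\vol$ is closed, because $r=0$. As $n-1\geq1$, the Poincar\'e lemma
gives $\alpha=d\eta$, with
\[
\eta_x=\int_0^1t^{n-2}\,\iota_x\alpha_{tx}\,dt.
\]
Fix a cutoff $\theta$ supported in $B_2$ and equal to $1$ on $B_1$. Define $Z'$ by
$\iota_{Z'}\vol=d(\theta\eta)$ on $B_2$ and $Z'=0$ elsewhere. Then $Z'$ is smooth
and divergence free, and $Z'=Z$ on $B_1$. Take $X_r=Z-Z'$.
\end{proof}

\begin{lemma}[Prescribing gradient and volume]\label{lem:metric}
At a point of $M$, let $\xi$ be a covector and $Y$ a vector with $\xi(Y)>0$, and
let $\rho>0$. Let $\Pi$ be the projection onto $\ker\xi$ along $Y$. Then
\begin{equation}\label{eq:metric}
g=\frac{\xi\otimes\xi}{\xi(Y)}+b\;g_0(\Pi\,\cdot\,,\Pi\,\cdot\,),\qquad
b=\left(\frac{\rho^2\,\xi(Y)}{|\xi|^2}\right)^{\frac1{n-1}},
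\end{equation}
is an inner product, smooth in $(\xi,Y,\rho)$, with $g(Y,\cdot)=\xi$ and
$\vol_g=\rho\vol$. If $g_0(Y,\cdot)=\xi$ and $\rho=1$, then $g=g_0$.
\end{lemma}

\begin{proof}
Smoothness and the identity $g(Y,\cdot)=\xi$ are clear from the formula. Let
$e_2,\dots,e_n$ be a $g_0$-orthonormal basis of $\ker\xi$. In the basis
$Y,e_2,\dots,e_n$, the matrix of $g$ is $\operatorname{diag}(\xi(Y),b,\dots,b)$. It
is positive definite, with determinant $\rho^2\xi(Y)^2/|\xi|^2$. The matrix of
$g_0$ has determinant $\xi(Y)^2/|\xi|^2$, the squared length of the component of
$Y$ normal to $\ker\xi$. Hence $\vol_g=\rho\vol$. If $g_0(Y,\cdot)=\xi$ and
$\rho=1$, then $b=1$ and the two matrices coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
The function $u_0$ does not vanish identically outside $\overline{B_2}$, since it
has no critical points there. So we can fix $\beta\in C^\infty(M)$, vanishing on
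$B_2$, with $\int_M\beta u_0\neq0$. For $v\in E$ near $u_0$, put
\[
\rho=1-\frac{\int_Mv}{\int_M\beta v}\,\beta,\qquad r=-\lambda\rho v-\Delta v.
\]
On $B_2$ we have $\rho=1$ and $r=0$. Moreover $\int_M\rho v=0$, so $\int_Mr=0$, and
Lemma~\ref{lem:div} applies to $r$. Since $\lambda>0$, we have $\int_Mu_0=0$. Thus
$\rho=1$ and $r=0$ everywhere when $v=u_0$. In particular $\rho>0$ for $v$ near
$u_0$, and the vector field $Y=\rho^{-1}(\nabla v+X_r)$ satisfies
\begin{equation}\label{eq:flux}
\dive(\rho Y)=\Delta v+r=-\lambda\rho v.
\end{equation}
Both $\rho$ and $Y$ are continuous in $v$, and $Y=\nabla u_0$ when $v=u_0$. The set
$K=M\setminus B_{1/2}$ is compact and contains no critical point of $u_0$, so
$dv(Y)>0$ on $K$ for $v$ near $u_0$.

Define $g_v$ on $K$ by \eqref{eq:metric} with $\xi=dv$, and set $g_v=g_0$ on $B_1$.
On $B_1$ we have $Y=\nabla v$ and $\rho=1$, so by Lemma~\ref{lem:metric} the two
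definitions agree on $B_1\cap K$. Thus $g_v$ is a smooth metric, it is continuous
in $v$, and $g_{u_0}=g_0$. On all of $M$ it satisfies $\nabla_{g_v}v=Y$ and
$\vol_{g_v}=\rho\vol$. Now \eqref{eq:laplacian} and \eqref{eq:flux} give
$\Delta_{g_v}v=-\lambda v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
By Proposition~\ref{prop:crit}, the function $v=u\circ\phi_u$ lies in $E$, is
continuous in $u$, and equals $u_0$ when $u=u_0$. For $u$ near $u_0$ we may
therefore set
\[
G(u)=(\phi_u^{-1})^*g_v,
\]
with $g_v$ given by Proposition~\ref{prop:reg}. Then $G$ is continuous,
$G(u_0)=g_0$, and
\[
\Delta_{G(u)}u=(\Delta_{g_v}v)\circ\phi_u^{-1}=-\lambda u.\qedhere
\]
\end{proof}

\begin{remark}[Degenerate critical points]
The Morse hypothesis cannot simply be dropped from Theorem~\ref{thm:section}. On
the round sphere $S^2\subset\R^3$, take the eigenfunction
$u_0=\operatorname{Re}(x+iy)^3$. For $\varepsilon>0$, the function
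$u_0+\varepsilon(x^2+y^2)$ has a strict local minimum with value $0$ at each pole.
By the strong maximum principle, it is not an eigenfunction of any metric.
\end{remark}

\section{Openness and generic properties}\label{sec:generic}

\subsection{Openness of the projection}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $(g_0,\lambda,u_0)\in Q^*$, with $\lambda=\lambda_k(g_0)$, and let $G$ be the
map of Theorem~\ref{thm:section}. Since $\lambda$ is simple,
Lemma~\ref{lem:continuity} gives
\[
\lambda_{k-1}(G(u))<\lambda<\lambda_{k+1}(G(u))
\]
for $u$ near $u_0$. As $\lambda$ is an eigenvalue of $-\Delta_{G(u)}$ with
eigenfunction $u$, it follows that
\begin{equation}\label{eq:index}
\lambda_k(G(u))=\lambda\text{ is simple}\qquad\text{and}\qquad[u_k(G(u))]=[u].
\end{equation}
Functions near $u_0$ are Morse, so $\sigma(u)=(G(u),\lambda,u)$ is a continuous
local section of $\pi\colon Q^*\to C^\infty(M)$ with
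$\sigma(u_0)=(g_0,\lambda,u_0)$. If $\mathcal O\subset Q^*$ is an open set
containing this point, then $\pi(\mathcal O)$ contains the neighborhood
$\sigma^{-1}(\mathcal O)$ of $u_0$. Hence $\pi$ is open. Its restriction to the
open subset $Q$ is then open too.
\end{proof}

\subsection{Genericity after Uhlenbeck}
We use the following part of Uhlenbeck's theorem.

\begin{theorem}[{\cite[Theorem 8]{Uhlenbeck}}]\label{thm:uhlenbeck}
Let $\ell>n+3$ be an integer. For a residual, hence dense, set of metrics
$g\in\cG_+^\ell$, all eigenvalues of $\Delta_g$ are simple and all nonconstant
eigenfunctions are Morse.
\end{theorem}

\begin{lemma}[Density in the smooth category]\label{lem:dense}
For each $k\geq1$, the smooth metrics for which $\lambda_k$ is simple and has a
Morse eigenfunction are dense in $\cG_+$.
\end{lemma}

\begin{proof}
Any nonempty open subset of $\cG_+$ contains $\mathcal O\cap\cG_+$, for some finite
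$\ell>n+3$ and some nonempty open set $\mathcal O\subset\cG_+^\ell$. The metrics in
$\mathcal O$ with the stated property form an open set by
Lemma~\ref{lem:continuity}. This set is nonempty by Theorem~\ref{thm:uhlenbeck},
so it contains a smooth metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:continuity}, the map $g\mapsto[u_k(g)]$ is continuous on the open
set where $\lambda_k$ is simple. So $\cG_+(k,D)$ is open whenever $D$ is.

Suppose that $D$ is dense, and let $\mathcal O\subset\cG_+$ be open and nonempty.
By Lemma~\ref{lem:dense}, there is $g_0\in\mathcal O$ for which $\lambda_k(g_0)$ is
simple and has a Morse eigenfunction $u_0$. Let $G$ be the corresponding map of
Theorem~\ref{thm:section}. For all $u$ in some open neighborhood
$\mathcal V\subset C^\infty(M)\setminus\{0\}$ of $u_0$, we have
$G(u)\in\mathcal O$ and \eqref{eq:index} holds. The image of $\mathcal V$ in
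$\mathbb PC^\infty(M)$ is open, so $[u]\in D$ for some $u\in\mathcal V$. Then
$G(u)\in\mathcal O\cap\cG_+(k,D)$, which proves that $\cG_+(k,D)$ is dense.

Finally, suppose that $D\supset\bigcap_{j\geq1}D_j$ with each $D_j$ open and dense.
The sets $\cG_+(k,D_j)$ are open and dense by the two previous steps, and
$\cG_+(k,D)\supset\bigcap_j\cG_+(k,D_j)$. So $\cG_+(k,D)$ is residual for each $k$,
and so is the intersection of these sets over all $k\geq1$.
\end{proof}

\end{document}
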